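\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\dx}{\,dx}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\supp}{supp}

\title[A characterization of stability for Neumann problems]{A necessary and sufficient condition for the stability of nonlinear Neumann problems in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which perturbations of a bounded planar open set $\Om$ leave stable all monotone Neumann problems with growth of order $p$, for every $1<p<\infty$ and with no regularity or topological assumption. Let $\Om_h$ be uniformly bounded open sets with $\Om_h^c\to\Om^c$ in the Hausdorff metric. If $\Om$ is connected and $B\subset\Om$ is any closed disc, then $W^{1,p}(\Om_h)$ converges to $W^{1,p}(\Om)$ in the sense of Mosco if and only if $|\Om_h|\to|\Om|$ and $\E(\Om_h,B)\to\E(\Om,B)$, where
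$$
\E(U,B):=\int_{S^1}\min\Big\{\int_U|\nabla u|^p\dx:\ u=\xi\cdot x\text{ in }B\cap U\Big\}\,d\xi .
$$
Disconnected limits, and sequences without Hausdorff convergence, are characterized as well. For $p\le2$ we also find how fast the number $N_h$ of connected components of $\Om_h^c$ may grow. If $d_h$ is the Hausdorff distance of the complements and $|\Om_h|\to|\Om|$, stability holds when $N_hd_h^{2-p}\to0$ (for $p<2$) or $N_h/|\log d_h|\to0$ (for $p=2$), and these rates are optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^2$ be bounded and open, and let $u_\Om$ solve the Neumann problem
\begin{equation}\label{eq1}
\begin{cases}
-\Div a(x,\nabla u)+b(x,u)=0&\text{in }\Om,\\
a(x,\nabla u)\cdot\nu=0&\text{on }\partial\Om,
\end{cases}
\end{equation}
where $a$ and $b$ are strictly monotone and have growth of order $p$ (see Section~\ref{MC}). We ask for which sequences $(\Om_h)$, converging to $\Om$ in the Hausdorff complementary topology, one has $u_{\Om_h}\to u_\Om$ for all such $a$ and $b$. This property is called stability, and it amounts to the Mosco convergence of $W^{1,p}(\Om_h)$ to $W^{1,p}(\Om)$. It forces $|\Om_h|\to|\Om|$, but the Neumann sieve \cite{Da,Mu} shows that more is needed.

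Sufficient conditions in the linear case were given by Chenais \cite{Ch}, by Chambolle and Doveri \cite{CD}, and by Bucur and Varchon \cite{BV1,BV2}. The last two authors showed that convergence of the measures is enough if the number of connected components of $\Om_h^c$ stays bounded. Dal Maso, Ebobisse, and Ponsiglione \cite{DEP} proved the same for \eqref{eq1} when $1<p\le2$, and gave counterexamples for $p>2$. Giacomini and Trebeschi \cite{GT} found another proof and treated degenerate lower order terms. For $p>2$, Ebobisse and Ponsiglione \cite{EP} obtained the stability of problems with cracks when the contact sets of the limit components are empty or have positive capacity. The bound on the number of components is kept in both papers. The results known in every dimension, such as \cite{Gi,LM,FR}, require some uniform regularity of the boundaries. To our knowledge, no criterion was available without a structural assumption of one of these kinds.

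We give such a criterion, for every $1<p<\infty$. Suppose first that $\Om$ is connected, and fix a closed disc $B\subset\Om$. Let $\E(U,B)$ be the least $p$-energy in $U$ of a function equal to $\xi\cdot x$ in $B$, integrated over the unit vectors $\xi$. Our main result (Theorem~\ref{main}) is that stability holds if and only if
\begin{equation}\label{crit}
|\Om_h|\to|\Om|\qquad\text{and}\qquad\E(\Om_h,B)\to\E(\Om,B).
\end{equation}
Thus two numerical sequences decide the behaviour of all problems \eqref{eq1}. The sets $\Om_h^c$ and $\Om^c$ may have uncountably many components. When $\Om$ is disconnected one takes a disc in each of its components and, for $p>2$ only, asks in addition that the capacity in $\Om_h$ between any two of these discs tend to zero. The criterion may be compared with the fact that one right-hand side decides the stability of Dirichlet problems (\v Sver\'ak \cite{Sv}), and with the description of removable sets through the span by Ahlfors and Beurling \cite{AB}.

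For $p\le2$ we then obtain the sharp form of the geometric condition of \cite{BV1,DEP}. Let $N_h$ be the number of components of $\Om_h^c$ and let $d_h$ be the Hausdorff distance between $\Om_h^c$ and $\Om^c$. The hypothesis that $N_h$ is bounded can be replaced by
$$
N_h=o(d_h^{p-2})\quad\text{if }p<2,\qquad N_h=o(|\log d_h|)\quad\text{if }p=2,
$$
and by no weaker condition on $N_h$ and $d_h$ (Theorems~\ref{rate} and \ref{sharp}). In other words, the critical scaling of the periodic sieve is the threshold for arbitrary sets.

The proof of \eqref{crit} rests on a density theorem, valid in every bounded planar domain (Theorem~\ref{dens}). It says that the minimizers $\theta_\xi$ which define $\E$, together with constants and test functions, generate $W^{1,p}$ as a closed vector lattice. Lipschitz functions cannot play this role: $W^{1,\infty}$ is dense in finitely connected domains \cite{KZ,KRZ}, but not in general \cite{OF}. The main step is the estimate
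$$
|u(x)-u(y)|\le\Lambda\max_{|\xi|=1}|\theta_\xi(x)-\theta_\xi(y)|
$$
for functions $u$ which solve the homogeneous Neumann problem near the boundary. We obtain it from a winding number argument. The underlying use of the maximum principle to connect superlevel sets and exclude critical points comes from the Rad\'o--Kneser--Choquet theorem and from its $p$-harmonic version by Alessandrini and Sigalotti \cite{AS}. The result on $N_h$ and $d_h$ uses instead a quantitative form of the method of conjugate functions of \cite{BV2,DEP,GT}.

In the final section we drop the Hausdorff convergence too, and characterize Mosco convergence for arbitrary uniformly bounded open sets. Our arguments are two-dimensional. For $p=2$ the two coordinate directions $\xi$ suffice; we do not know whether finitely many directions suffice for $p\ne2$.

{\small\tableofcontents}

\section{Notation and preliminaries}

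We fix $1<p<\infty$ and set $q:=p/(p-1)$ and $a_p(\zeta):=|\zeta|^{p-2}\zeta$. The open disc with centre $x$ and radius $r$ is $D(x,r)$, the unit circle is $S^1$, and $|A|$ is the Lebesgue measure of $A$. In all statements $\Om$ is a nonempty bounded open subset of $\R^2$, and $(\Om_h)$ is a sequence of open sets contained in a fixed bounded set.

\subsection{Deny--Lions spaces}
For a bounded open set $U$, let $L^{1,p}(U)$ be the space of all $u\in L^p_{\rm loc}(U)$ with $\nabla u\in L^p(U,\R^2)$. We always extend $u$ and $\nabla u$ separately by zero outside $U$, and write $\|\cdot\|_p$ for the $L^p$ norm on $\R^2$. In this way
$$
X_U:=\{(u,\nabla u):u\in W^{1,p}(U)\},\qquad Y_U:=\{\nabla u:u\in L^{1,p}(U)\}
$$
are closed subspaces of $L^p(\R^2,\R^3)$ and $L^p(\R^2,\R^2)$.

Let $\mathcal V(U)$ be the space of divergence free fields in $C^\infty_c(U,\R^2)$. By de Rham's theorem, a field $\Psi\in L^p(U,\R^2)$ belongs to $Y_U$ exactly when it annihilates $\mathcal V(U)$ (see \cite[Lemma III.1.1]{Ga}). The Hahn--Banach theorem then gives, for every $\Psi\in L^p(U,\R^2)$,
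\begin{equation}\label{dual}
\dist(\Psi,Y_U)=\sup\Big\{\int_U\Psi\cdot\Phi\dx:\ \Phi\in\mathcal V(U),\ \|\Phi\|_q\le1\Big\}.
\end{equation}

\subsection{Capacity}\label{cap}
For $p\le2$ and $0<r<1$ we put
$$
\gamma_p(r):=r^{2-p}\quad\text{if }p<2,\qquad\gamma_2(r):=1/|\log r| .
$$
Note that $\gamma_p(r)\ge r$. By the usual estimate of the capacity of a disc, for small $r$ there is a Lipschitz function $0\le\varphi\le1$, equal to $1$ in $D(x,20r)$, with $\|\varphi\|^p_{W^{1,p}(\R^2)}\le C\gamma_p(r)$.

For any $p$, the capacity in $U$ between two disjoint closed discs is
$$
\capa(B,B';U):=\inf\big\{\|\nabla u\|_p^p:\ u\in L^{1,p}(U),\ u=1\text{ in }B\cap U,\ u=0\text{ in }B'\cap U\big\}.
$$

\subsection{Convergence of sets}
The sets $\Om_h$ tend to $\Om$ in the Hausdorff complementary topology if the Hausdorff distance $d_H(\Om_h^c,\Om^c)$ tends to $0$. We shall use only the following consequence of this convergence:
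\begin{itemize}
\item[($H$)] each compact subset of $\Om$ lies in $\Om_h$ for all large $h$.
\end{itemize}

\subsection{Neumann problems and Mosco convergence}\label{MC}
In \eqref{eq1}, $a$ is a Carath\'eodory function, strictly monotone in its second variable, such that
$$
|a(x,\zeta)|\le\alpha(x)+c_2|\zeta|^{p-1},\qquad a(x,\zeta)\cdot\zeta\ge c_1|\zeta|^p-\beta(x),
$$
with $c_1,c_2>0$, $\alpha\in L^q(\R^2)$, and $\beta\in L^1(\R^2)$. The same is required of $b$. The set $\Om$ is \emph{stable} along $(\Om_h)$ if, for all such $a$ and $b$, the weak solutions satisfy $(u_{\Om_h},\nabla u_{\Om_h})\to(u_\Om,\nabla u_\Om)$ in $L^p(\R^2,\R^3)$.

We write $X_{\Om_h}\to X_\Om$ for convergence in the sense of Mosco, which means:
\begin{itemize}
\item[($M_1$)] each element of $X_\Om$ is a strong limit of elements of $X_{\Om_h}$;
\item[($M_2$)] each weak limit of elements of $X_{\Om_{h_k}}$, with $h_k\to\infty$, lies in $X_\Om$.
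\end{itemize}
The convergence $Y_{\Om_h}\to Y_\Om$ is defined by the analogous conditions ($M_1'$) and ($M_2'$). Strong limits form a closed subspace, so ($M_1$) and ($M_1'$) need only be checked on a set with dense span.

Stability is equivalent to $X_{\Om_h}\to X_\Om$. Likewise, $Y_{\Om_h}\to Y_\Om$ is equivalent to the strong convergence of the gradients for all problems \eqref{eq1} without the term $b$, posed in $L^{1,p}$. These facts are \cite[Theorems 2.3 and 2.6]{DEP}, whose proofs do not use the restriction $p\le2$ of that paper. From now on we deal only with Mosco convergence. The next lemma is also essentially contained in \cite{DEP}.

\begin{lemma}\label{easy}
If $X_{\Om_h}\to X_\Om$ or $Y_{\Om_h}\to Y_\Om$, then $|\Om_h\triangle\Om|\to0$. If $(H)$ holds and $|\Om_h|\to|\Om|$, then $|\Om_h\triangle\Om|\to0$, and $(M_2)$ and $(M_2')$ hold.
\end{lemma}

\begin{proof}
Applied to the constant $1$, condition ($M_1$) gives $|\Om\setminus\Om_h|\to0$. By ($M_2$), the weak limit points of $1_{\Om_h}$ vanish outside $\Om$, so $|\Om_h\setminus\Om|\to0$. For the spaces $Y$ use $x_1$ in place of $1$.

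Condition ($H$) gives $|\Om\setminus\Om_h|\to0$, hence $|\Om_h\triangle\Om|\to0$ if the measures converge. The weak limits in ($M_2$) and ($M_2'$) therefore vanish outside $\Om$. They are identified inside $\Om$ by testing with fields in $C^\infty_c(\Om,\R^2)$ or in $\mathcal V(\Om)$, which are supported in $\Om_h$ for large $h$.
\end{proof}

\subsection{The test problems}
Let $U$ be bounded and open, and let $B$ be a closed disc with centre $x_B$ and radius $\rho$. For $\xi\in\R^2$ we define
\begin{equation}\label{test}
E(U,B,\xi):=\min\big\{\|\nabla u\|_p^p:\ u\in L^{1,p}(U),\ u=\xi\cdot(x-x_B)\text{ a.e.\ in }B\cap U\big\},
\end{equation}
$$
\E(U,B):=\int_{S^1}E(U,B,\xi)\,d\xi .
$$
By truncation and strict convexity there is exactly one minimizer $\theta_\xi^{U,B}$ which vanishes on the components of $U$ disjoint from $B$. It is odd in $\xi$, it satisfies $|\theta_\xi^{U,B}|\le\rho|\xi|$, and
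\begin{equation}\label{euler}
\int_Ua_p(\nabla\theta_\xi^{U,B})\cdot\nabla z\dx=0\quad\text{for all }z\in L^{1,p}(U)\text{ with }z=0\text{ a.e.\ in }B\cap U.
\end{equation}
The function $\xi\mapsto E(U,B,\xi)^{1/p}$ is a seminorm bounded by $|U|^{1/p}|\xi|$. Hence the functions $E(\Om_h,B,\cdot)$ are uniformly bounded and equi-Lipschitz on $S^1$. For $p=2$ they are quadratic forms, and $\E(U,B)=\pi\big(E(U,B,e_1)+E(U,B,e_2)\big)$.

\subsection{\texorpdfstring{}{}Regularity of $p$-harmonic functions}
We use three known facts on weak solutions of $\Div a_p(\nabla u)=0$ in the plane.
\begin{itemize}
\item[($R_1$)] They are locally $C^{1,\alpha}$, with interior bounds controlled by $\sup|u|$ (see \cite{DB,Le}). By elliptic regularity they are $C^\infty$ where $\nabla u\ne0$.
\item[($R_2$)] In a smooth domain they attain continuous Sobolev boundary data continuously (see \cite[Chapter 6]{HKM}).
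\item[($R_3$)] Their complex gradient is quasiregular (see \cite{BI,Ma}). In particular, on a connected open set the map $\nabla u$ is either constant, or open and discrete.
\end{itemize}

\section{A density result}

In this section $G$ is a bounded connected open subset of $\R^2$, $B\subset G$ is a closed disc, and $\theta_\xi:=\theta_\xi^{G,B}$.

\begin{theorem}\label{dens}
Let $V$ be a closed linear subspace of $W^{1,p}(G)$ such that $u^+\in V$ whenever $u\in V$. If $V$ contains the constants, $C_c^\infty(G)$, and $\theta_\xi$ for every $\xi\in S^1$, then $V=W^{1,p}(G)$.
\end{theorem}

After a translation and a dilation, $B$ is the closed unit disc. The functions $\theta_\xi$ are $p$-harmonic in the connected open set $G':=G\setminus B$. They are continuous in $G$, by ($R_2$) applied in an annulus around $B$. Testing the difference of two equations \eqref{euler} with $(\theta_\xi-\theta_\eta-|\xi-\eta|)^+$, we find
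\begin{equation}\label{lip}
|\theta_\xi-\theta_\eta|\le|\xi-\eta|\quad\text{in }G.
\end{equation}
Together with ($R_1$), this shows that $(\xi,x)\mapsto\nabla\theta_\xi(x)$ is continuous on $S^1\times G'$.

For a compact set $F$ with $B\subset F\subset G$, let $\NN(F)$ be the set of bounded functions $u\in C^1(G)\cap W^{1,p}(G)$ which vanish near $B$ and satisfy
\begin{equation}\label{NF}
\int_Ga_p(\nabla u)\cdot\nabla z\dx=0\quad\text{for all }z\in C(G)\cap W^{1,p}(G)\text{ with }z=0\text{ on }F.
\end{equation}
This set is invariant under multiplication by real numbers. The proof of Theorem~\ref{dens} requires four lemmas.

\begin{lemma}\label{conn}
Let $\xi\in S^1$ and $u\in\NN(F)$. Assume that $w:=\theta_\xi-u$ has no local maximum or minimum at a point of $F\setminus B$. Then every nonempty set of the form $\{w>t\}$ or $\{w<t\}$ in $G$ is connected and meets $B$.
\end{lemma}

\begin{proof}
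Changing the signs of $\xi$ and $u$, we may consider only $\{w>t\}$. This set has a convex intersection with $B$, so it is enough to show that each of its components meets $B$.

Suppose that a component $A$ does not. Let $M:=\sup_{A\cap F}w$, with $M:=t$ if $A\cap F=\emptyset$. Since $w=t\le M$ on $G\cap\partial A$, the function $z:=(w-M)^+1_A$ belongs to $C(G)\cap W^{1,p}(G)$. It vanishes on $F$, so \eqref{euler} and \eqref{NF} give
$$
\int_{\{z>0\}}\big(a_p(\nabla\theta_\xi)-a_p(\nabla u)\big)\cdot(\nabla\theta_\xi-\nabla u)\dx=0 .
$$
Thus $\nabla z=0$, and $z=0$ because $G$ is connected. Hence $w\le M$ in $A$, which forces $M>t$ and $A\cap F\ne\emptyset$. The value $M$ is attained at a point of $\overline A\cap F$, and this point lies in $A$ because $M>t$. It is a local maximum point of $w$ in $F\setminus B$, a contradiction.
\end{proof}

\begin{lemma}\label{nocrit}
For every $\xi\in S^1$ we have $\nabla\theta_\xi\ne0$ everywhere in $G'$.
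\end{lemma}

\begin{proof}
Write $\theta=\theta_\xi$, and suppose that $\nabla\theta(x_0)=0$ with $x_0\in G'$. As $\theta$ is not constant in $G'$, ($R_3$) shows that $\nabla\theta$ is open and discrete. Choose $r>0$ so that $K:=\overline{D(x_0,2r)}$ lies in $G'$ and contains no other critical point. Let $\chi\in C_c^\infty(D(x_0,2r))$ be equal to $1$ in $D(x_0,r)$.

The image of $D(x_0,r)$ under $\nabla\theta$ is a neighbourhood of $0$. By Sard's theorem it contains arbitrarily small vectors $\eta\ne0$ which are regular values of $\nabla\theta$ on $D(x_0,r)\setminus\{x_0\}$. Put $u(x):=\chi(x)\,\eta\cdot x$, so that $u\in\NN(B\cup K)$, and $w:=\theta-u$. If $\eta$ is small, $w$ has no critical point in $K\setminus D(x_0,r)$. In $D(x_0,r)$ it has at least one critical point $\bar x$, and all its critical points there are nondegenerate. They are saddles, because at these points
$$
\Delta w+(p-2)|\eta|^{-2}\,\nabla^2w\,\eta\cdot\eta=0 ,
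$$
which is impossible for a definite Hessian. By Lemma~\ref{conn}, the sets $\{w>t\}$ and $\{w<t\}$ are connected for $t:=w(\bar x)$.

In Morse coordinates around $\bar x$ we have $w-t=y_1^2-y_2^2$. Take a short segment of the $y_1$-axis centred at $\bar x$. Join its two halves by a simple arc in $\{w>t\}$ which meets the segment only at the ends of the arc. We obtain a Jordan curve $J\subset\{w\ge t\}$ which coincides with the $y_1$-axis near $\bar x$. The points $(0,\pm y_2)$, with $y_2>0$ small, lie in different components of $\R^2\setminus J$. Both belong to the connected set $\{w<t\}$, which does not meet $J$. This is absurd.
\end{proof}

For $x,y\in G$ we set
$$
\delta(x,y):=\max_{\xi\in S^1}|\theta_\xi(x)-\theta_\xi(y)| .
$$
By \eqref{lip}, $\delta$ is a bounded continuous function.

\begin{lemma}\label{two}
For every $u\in\NN(F)$ there is $\Lambda>0$ such that $|u(x)-u(y)|\le\Lambda\,\delta(x,y)$ for all $x,y\in G'$.
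\end{lemma}

\begin{proof}
The set $F\cap\supp u$ is compact in $G'$. On this set $|\nabla\theta_\xi|$ has a positive lower bound independent of $\xi\in S^1$, by Lemma~\ref{nocrit} and continuity. We can therefore fix $\Lambda$ so large that none of the functions
$$
w_\xi:=\theta_\xi+u/\Lambda,\qquad\xi\in S^1,
$$
has a critical point in $F\setminus B$. Lemma~\ref{conn} applies to all of them.

Suppose that $u(x)-u(y)>\Lambda\delta(x,y)$ for some $x,y\in G'$. Then $w_\xi(x)>w_\xi(y)$ for \emph{every} $\xi\in S^1$. Let $t_\xi:=(w_\xi(x)+w_\xi(y))/2$ and
$$
A_\xi^\pm:=\{z\in G:\ |z|\ge1,\ \pm(w_\xi(z)-t_\xi)>0\},
$$
so that $x\in A^+_\xi$ and $y\in A^-_\xi$. By Lemma~\ref{conn}, any point of $A_\xi^+$ is joined to $B$ by a path in $\{w_\xi>t_\xi\}$. We stop this path when it first reaches $S^1$, and continue it to $\xi$ along the arc $\{z\in S^1:\xi\cdot z>t_\xi\}$. Hence $A_\xi^+$ is path connected and contains $\xi$. In the same way $A^-_\xi$ is path connected and contains $-\xi$.

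Let $z^*:=z/|z|^2$. The sets $(A^\pm_\xi)^*$ are disjoint subsets of $B$. Any point of $(A^-_\xi)^*$ can be joined to infinity without meeting $(A^+_\xi)^*$: go to $-\xi$ within $(A^-_\xi)^*$, then follow the outward ray. So loops in $(A^+_\xi)^*$ have winding number zero about the points of $(A^-_\xi)^*$, and the same holds with the signs exchanged. Consider the map
$$
f\colon A^+_\xi\times A^-_\xi\to\R^2\setminus\{0\},\qquad f(z_1,z_2):=z_1^*-z_2^* .
$$
A loop in a product is homotopic to the concatenation of a loop in each factor. Hence the image under $f$ of every loop has winding number zero about the origin. The increment of $\arg f$ along a path in $A^+_\xi\times A^-_\xi$ from $(x,y)$ to $(\xi,-\xi)$ is therefore a real number $\omega(\xi)$, independent of the path.

Fix $\xi$ and such a path, and use complex notation for rotations. Prolong the path by $\tau\mapsto(e^{i\tau}\xi,-e^{i\tau}\xi)$, with $\tau$ going from $0$ to $s$. By \eqref{lip} and compactness, for small $|s|$ the prolonged path lies in $A^+_\eta\times A^-_\eta$, where $\eta=e^{is}\xi$. It follows that
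$$
\omega(e^{is}\xi)=\omega(\xi)+s\qquad\text{for small }|s| .
$$
Thus $s\mapsto\omega(e^{is})-s$ is locally constant, hence constant, on $\R$. Comparing $s=0$ with $s=2\pi$ we reach a contradiction.
\end{proof}

\begin{lemma}\label{max}
The function $g:=\sup_{\xi\in S^1}|\nabla\theta_\xi|$ belongs to $L^p(G)$.
\end{lemma}

\begin{proof}
As in \cite{BI}, we use $\sigma(\zeta):=|\zeta|^{(p-2)/2}\zeta$. Recall that the quantities
$$
(a_p(\zeta)-a_p(\zeta'))\cdot(\zeta-\zeta'),\qquad|\sigma(\zeta)-\sigma(\zeta')|^2,\qquad(|\zeta|+|\zeta'|)^{p-2}|\zeta-\zeta'|^2
$$
are comparable, and that $|a_p(\zeta)-a_p(\zeta')|\le C(|\zeta|+|\zeta'|)^{p-2}|\zeta-\zeta'|$. Denoting the first of the three by $Q(\zeta,\zeta')$, we deduce
\begin{equation}\label{alg}
|a_p(\zeta)-a_p(\zeta')|\le
\begin{cases}
C\,Q(\zeta,\zeta')^{1/q}&\text{if }p\le2,\\
C(|\zeta|+|\zeta'|)^{(p-2)/2}Q(\zeta,\zeta')^{1/2}&\text{if }p\ge2.
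\end{cases}
\end{equation}
For $\xi,\eta\in S^1$ let $I:=\int_GQ(\nabla\theta_\xi,\nabla\theta_\eta)\dx$. Using $z=\theta_\xi-\theta_\eta-(\xi-\eta)\cdot x$ in \eqref{euler}, we get
$$
I=(\xi-\eta)\cdot\int_G\big(a_p(\nabla\theta_\xi)-a_p(\nabla\theta_\eta)\big)\dx .
$$
By \eqref{alg}, H\"older's inequality, and the bound $\|\nabla\theta_\xi\|_p^p\le|G|$, the right-hand side is at most $C|\xi-\eta|I^{1/q}$ if $p\le2$, and at most $C|\xi-\eta|I^{1/2}$ if $p\ge2$. With $s:=\min\{p,2\}>1$ we conclude that
\begin{equation}\label{hold}
\|\sigma(\nabla\theta_\xi)-\sigma(\nabla\theta_\eta)\|_2^2\le C|\xi-\eta|^s .
\end{equation}

Let $\Xi_k$ be the set of $2^k$-th roots of unity, and $g_k:=\max_{\xi\in\Xi_k}|\sigma(\nabla\theta_\xi)|$. For $\xi\in\Xi_{k+1}$ let $\xi'$ be a nearest point of $\Xi_k$. By \eqref{hold},
$$
\|g_{k+1}-g_k\|_2^2\le\sum_{\xi\in\Xi_{k+1}}\|\sigma(\nabla\theta_\xi)-\sigma(\nabla\theta_{\xi'})\|_2^2\le C\,2^{k(1-s)} .
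$$
So the increasing sequence $(g_k)$ converges in $L^2(G)$. Its limit is $g^{p/2}$ a.e., by the continuity of $\nabla\theta_\xi(x)$ in $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dens}]
The space $V$ contains $W^{1,p}_0(G)$, is weakly closed, and is stable under finite maxima and minima. Consequently, if countably many functions of $V$ are uniformly bounded and have gradients bounded a.e.\ by one function in $L^p(G)$, then their supremum and infimum belong to $V$ and obey the same gradient bound.

\emph{Step 1.} We show that $\NN(F)\subset V$ for every $F$. In the definition of $\delta$ it is enough to use countably many $\xi$. By Lemma~\ref{max} and the observation above, $\delta(\cdot,y)\in V$ and $|\nabla\delta(\cdot,y)|\le g$ for every $y\in G$. Let $u\in\NN(F)$, let $\Lambda$ be as in Lemma~\ref{two}, and let $(y_i)$ be dense in $G'$. By the same observation,
$$
\tilde u:=\inf_i\big(u(y_i)+\Lambda\,\delta(\cdot,y_i)\big)\in V .
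$$
In $G'$ we have $\tilde u\ge u$ by Lemma~\ref{two}, and $\tilde u\le u$ by continuity. So $u-\tilde u$ is supported in $B$ and belongs to $W^{1,p}_0(G)$. Hence $u\in V$.

\emph{Step 2.} Let $v\in W^{1,p}(G)$ be bounded, and let $O_k\Subset G$ be open sets which contain $B$ and increase to $G$. Let $v_k$ minimize $\|\nabla\cdot\|_p$ among the functions of $W^{1,p}(G)$ equal to $v$ in $O_k$. By truncation, $v_k$ exists and $|v_k|\le\|v\|_\infty$. Moreover
$$
\|\nabla v_k-\nabla v\|_p\le2\|\nabla v\|_{L^p(G\setminus O_k)},
$$
so $v_k\to v$ in $W^{1,p}(G)$.

Take $\chi\in C_c^\infty(G)$ with $\chi=1$ near $\overline O_k$. The function $v_k$ is $p$-harmonic, hence $C^1$, in $G\setminus\overline O_k$, and its Euler equation shows that $(1-\chi)v_k\in\NN(\supp\chi)$. Since $\chi v_k\in W^{1,p}_0(G)$, Step 1 gives $v_k\in V$. Therefore $v\in V$, and bounded functions are dense in $W^{1,p}(G)$.
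\end{proof}

\section{Mosco convergence of Deny--Lions spaces}

Let $\Om^1,\Om^2,\dots$ be the finitely or countably many components of $\Om$. For the rest of the paper we choose, in an arbitrary way, a closed disc $B_j\subset\Om^j$ for each $j$. We also fix an open disc $D_j$ with $B_j\subset D_j\Subset\Om^j$, and $\chi_j\in C^\infty_c(D_j)$ with $0\le\chi_j\le1$ and $\chi_j=1$ in $B_j$.

\begin{theorem}\label{thY}
Let $1<p<\infty$ and assume $(H)$. Then $Y_{\Om_h}\to Y_\Om$ if and only if
\begin{itemize}
\item[(a)] $|\Om_h|\to|\Om|$;
\item[(b)] $\E(\Om_h,B_j)\to\E(\Om,B_j)$ for every $j$.
\end{itemize}
\end{theorem}

In view of Section~\ref{arb}, the next two lemmas do not assume ($H$). In both, $B$ is a closed disc contained in a component $G$ of $\Om$. We write $\theta^h_\xi:=\theta_\xi^{\Om_h,B}$ and $\theta_\xi:=\theta_\xi^{\Om,B}=\theta_\xi^{G,B}$.

\begin{lemma}\label{lsc}
Assume $|\Om_h\triangle\Om|\to0$ and $(M_2)$. Then for every $\xi\in S^1$
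\begin{equation}\label{liminf}
\liminf_{h\to\infty}E(\Om_h,B,\xi)\ge E(\Om,B,\xi).
\end{equation}
If moreover $\E(\Om_h,B)\to\E(\Om,B)$, then $\|\nabla\theta^h_\xi-\nabla\theta_\xi\|_p\to0$ and $\theta^h_\xi\to\theta_\xi$ in $L^p(G)$.
\end{lemma}

\begin{proof}
By ($M_2$), any subsequence has a further subsequence along which $(\theta^h_\xi,\nabla\theta^h_\xi)$ converges weakly to some $(u,\nabla u)\in X_\Om$. Since $|B\setminus\Om_h|\to0$, the function $u$ is admissible in \eqref{test} for $\Om$. This gives \eqref{liminf}.

Suppose now that $\E(\Om_h,B)\to\E(\Om,B)$. A uniform limit point of the equi-Lipschitz functions $E(\Om_h,B,\cdot)$ on $S^1$ lies above $E(\Om,B,\cdot)$ and has the same integral. Hence $E(\Om_h,B,\xi)\to E(\Om,B,\xi)$ for every $\xi$. The function $u$ is then a minimizer, so $\nabla u=\nabla\theta_\xi$ in $\Om$ and $u=\theta_\xi$ in $G$. The gradients converge strongly because their norms converge.

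Next we apply ($M_2$) to the bounded functions $(\theta^h_\xi)^2$, whose gradients converge weakly to $2u\nabla u$. Any weak limit point $w$ lies in $W^{1,p}(\Om)$, has the same gradient as $u^2$, and equals $u^2$ in $B$. So $w=u^2$ in $G$. Thus the $L^2(G)$ norms of $\theta^h_\xi$ converge to that of $\theta_\xi$. The convergence is therefore strong in $L^2(G)$, and by boundedness in $L^p(G)$.
\end{proof}

\begin{lemma}\label{appr}
Assume $|\Om_h\triangle\Om|\to0$, $(M_2)$, and $\E(\Om_h,B)\to\E(\Om,B)$. Then for every $u\in W^{1,p}(G)$ there are $u_h\in W^{1,p}(\Om_h)$ such that
\begin{equation}\label{rec}
u_h\to u\ \text{ in }L^p(G),\qquad\nabla u_h\to\nabla u\ \text{ in }L^p(\R^2,\R^2).
\end{equation}
If $|u|\le M$, one can take $|u_h|\le M$.
\end{lemma}

\begin{proof}
The functions $u\in W^{1,p}(G)$ which admit such a sequence form a closed subspace $V$. It contains the constants and $C_c^\infty(G)$, by restriction to $\Om_h$. It contains every $\theta_\xi$ by Lemma~\ref{lsc}.

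If \eqref{rec} holds, then $1_{\{u_h>0\}}\nabla u\to1_{\{u>0\}}\nabla u$ in $L^p$, because $\nabla u=0$ a.e.\ outside $G\cap\{u\ne0\}$. So \eqref{rec} holds also for $u_h^+$ and $u^+$. Theorem~\ref{dens} gives $V=W^{1,p}(G)$. The same argument shows that \eqref{rec} is preserved by truncation at $\pm M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thY}]
Assume (a) and (b). Lemma~\ref{easy} gives ($M_2$) and ($M_2'$). Lemma~\ref{appr} gives ($M_1'$) for the gradients of functions in $W^{1,p}(\Om^j)$, for every $j$. By truncation, these span a dense subspace of $Y_\Om$.

Conversely, let $Y_{\Om_h}\to Y_\Om$. Then (a) and ($M_2$) hold by Lemma~\ref{easy}. Fix $j$ and $\xi$, put $\theta:=\theta_\xi^{\Om,B_j}$, and choose $z_h\in L^{1,p}(\Om_h)$ with $\|\nabla z_h-\nabla\theta\|_p\to0$. By ($H$) and the Poincar\'e inequality, after adding constants we have $z_h\to\theta$ in $W^{1,p}(D_j)$. The functions
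\begin{equation}\label{corr}
z_h+\chi_j(\theta-z_h)
\end{equation}
are admissible for $E(\Om_h,B_j,\xi)$, and their gradients converge strongly to $\nabla\theta$. With \eqref{liminf}, this proves that $E(\Om_h,B_j,\xi)\to E(\Om,B_j,\xi)$. Dominated convergence gives (b).
\end{proof}

\section{Mosco convergence of Sobolev spaces}

We come to the main result. Conditions (a) and (b) are those of Theorem~\ref{thY}.

\begin{theorem}\label{main}
Let $1<p<\infty$. Assume that $\Om_h$ tends to $\Om$ in the Hausdorff complementary topology, or only that $(H)$ holds. Then $X_{\Om_h}\to X_\Om$ if and only if {\rm(a)} and {\rm(b)} hold and
\begin{itemize}
\item[(c)] $\capa(B_i,B_j;\Om_h)\to0$ whenever $i\ne j$.
\end{itemize}
If $p\le2$, or if $\Om$ is connected, then {\rm(c)} can be omitted, and $X_{\Om_h}\to X_\Om$ is equivalent to $Y_{\Om_h}\to Y_\Om$.
\end{theorem}

We divide the proof into two lemmas.

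\begin{lemma}\label{M1}
Assume $|\Om_h\triangle\Om|\to0$ and $(M_2)$. Then $(M_1)$ holds if and only if {\rm(b)} and {\rm(c)} hold.
\end{lemma}

\begin{proof}
Assume ($M_1$). Taking in \eqref{corr} the sequence $(z_h)$ which ($M_1$) associates with $\theta$, we obtain (b) as before. Let now $(w_h)$ be the sequence associated with $1_{\Om^i}$. For $j\ne i$ the functions
\begin{equation}\label{corr2}
w_h+\chi_i(1-w_h)-\chi_jw_h
\end{equation}
are admissible for $\capa(B_i,B_j;\Om_h)$, and their gradients tend to $0$ in $L^p$. This is (c).

Assume (b) and (c), and fix $i$. For $j\ne i$ there are $w_h^j\in W^{1,p}(\Om_h)$ with values in $[0,1]$, equal to $1$ in $B_i\cap\Om_h$ and to $0$ in $B_j\cap\Om_h$, such that $\|\nabla w_h^j\|_p\to0$. By ($M_2$) their weak limit points are locally constant in $\Om$, hence equal to $1$ in $\Om^i$ and to $0$ in $\Om^j$. Since $0\le w^j_h\le1$, the convergence is strong in $L^p(\Om^i\cup\Om^j)$.

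Let $w_h$ be the minimum in $\Om_h$ of $1$ and of the functions $w_h^j$ with $j\le k_h$, $j\ne i$. If $k_h\to\infty$ slowly enough, then
$$
\|w_h-1_{\Om^i}\|_p+\|\nabla w_h\|_p\to0 .
$$
Given a bounded $u\in W^{1,p}(\Om^i)$, take the uniformly bounded functions $u_h$ of Lemma~\ref{appr}. Then $u_hw_h\to u$ and $\nabla(u_hw_h)\to\nabla u$ in $L^p$ on the whole of $\R^2$. As $i$ varies, such functions $u$ span a dense subspace of $W^{1,p}(\Om)$.
\end{proof}

The second lemma replaces \cite[Theorem 4.1]{DEP}, and requires no hypothesis on the components of $\Om_h^c$.

\begin{lemma}\label{YX}
Let $p\le2$ and assume $(H)$. If $Y_{\Om_h}\to Y_\Om$, then {\rm(c)} holds.
\end{lemma}

\begin{proof}
Let $i\ne j$. We apply ($M_1'$) to both components of the map $x\mapsto x\,1_{\Om^j}(x)$. This gives $z_h\in L^{1,p}(\Om_h,\R^2)$ with $\|\nabla z_h-\mathrm{Id}\,1_{\Om^j}\|_p\to0$. By ($H$) and the Poincar\'e inequality, after adding constants we have $z_h\to x$ in $L^p_{\rm loc}(\Om^j)$, hence in measure on $\Om^j$. Moreover $z_h-c_h\to0$ in $L^p(D_i)$, where $c_h\in\R^2$ is the mean of $z_h$ on $D_i$.

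Let $\e>0$. Since $p\le2$, there is $f\in C_c^\infty(\R^2)$ with $f(0)=1$ and $\|f\|_{W^{1,p}(\R^2)}\le\e$. Put $w_h:=f(z_h-c_h)\in W^{1,p}(\Om_h)$. As $f$ and $\nabla f$ are bounded and uniformly continuous, we have
$$
\|w_h-1\|_{L^p(D_i)}+\|w_h-f(\cdot-c_h)\|_{L^p(D_j)}+\|\nabla w_h-\nabla f(\cdot-c_h)1_{\Om^j}\|_p\to0 .
$$
Using the functions \eqref{corr2} we obtain $\limsup_h\capa(B_i,B_j;\Om_h)\le C\e^p$, with $C$ independent of $\e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{easy}, condition (a) is necessary, and it implies $|\Om_h\triangle\Om|\to0$ and ($M_2$). The first assertion follows from Lemma~\ref{M1}. Condition (c) is void if $\Om$ is connected. If $p\le2$, it follows from (a) and (b) by Theorem~\ref{thY} and Lemma~\ref{YX}.
\end{proof}

\section{The case of a growing number of components}

The next theorem is purely geometric. With $K_h=\Om_h^c$ and $N_h$ bounded, it gives back \cite[Theorems 3.1 and 4.2]{DEP}.

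\begin{theorem}\label{rate}
Let $1<p\le2$, and assume $(H)$ and $|\Om_h|\to|\Om|$. Suppose that $\Om_h^c$ contains a closed set $K_h$ with at most $N_h$ components, and that $\dist(x,K_h)\le d_h$ for all $x\in\partial\Om$, where $0<d_h<1$. If
\begin{equation}\label{Nd}
N_h\,\gamma_p(d_h)\to0,
\end{equation}
then $X_{\Om_h}\to X_\Om$ and $Y_{\Om_h}\to Y_\Om$.
\end{theorem}

We first treat components which are neither too small nor too close to each other.

\begin{lemma}\label{hardy}
Let $1<p<\infty$, $d>0$, and let $U$ be bounded and open. Let $K\subset U^c$ be a closed set with components $K^1,\dots,K^m$, whose diameters are at least $2d$ and whose mutual distances are at least $10d$. Assume that $\dist(x,K)\le d$ on $\partial\Om$, and put $S:=\{\dist(\cdot,K)\le3d\}$. Then for every $u\in L^{1,p}(\Om)$
$$
\dist(\nabla u,Y_U)\le C\|\nabla u\|_{L^p(\Om\cap S)}+\|\nabla u\|_{L^p(\Om\setminus U)},
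$$
where $C$ depends only on $p$.
\end{lemma}

\begin{proof}
Let $\Phi\in\mathcal V(U)$ with $\|\Phi\|_q\le1$. Then $\Phi=\nabla^\perp v:=(-\partial_2v,\partial_1v)$ for some $v\in C^\infty(\R^2)$. Since $\nabla v=0$ near $K$, the function $v$ has a constant value $c_i$ on each $K^i$.

If $y\in K^i$, every circle $\partial D(y,\rho)$ with $\rho<d$ meets $K^i$. Integration along these circles gives $\|v-c_i\|_{L^q(D(y,d))}\le Cd\|\nabla v\|_{L^q(D(y,d))}$. By the Poincar\'e inequality the same estimate holds, with another constant, in $D(y,4d)$. Let $y$ range over a maximal $d$-separated subset of $K^i$. The discs $D(y,4d)$ cover $S^i:=\{\dist(\cdot,K^i)\le3d\}$, and they have bounded overlap, also as $i$ varies. Hence
\begin{equation}\label{H}
\sum_i\int_{S^i}|v-c_i|^q\dx\le Cd^q .
\end{equation}

Put $\lambda:=\min\{1,(3-\dist(\cdot,K)/d)^+\}$. Define $\tilde v:=v-\lambda(v-c_i)$ in each of the disjoint sets $S^i$, and $\tilde v:=v$ outside $S$. Then $\tilde v$ is Lipschitz, and $\|\nabla\tilde v-\nabla v\|_q\le C$ by \eqref{H}. Moreover $\nabla\tilde v=0$ in $\{\dist(\cdot,K)<2d\}$, which is a neighbourhood of $\partial\Om$. So $1_\Om\nabla^\perp\tilde v$ is divergence free and compactly supported in $\Om$. By mollification it is orthogonal to $\nabla u$. Therefore
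$$
\int_U\nabla u\cdot\Phi\dx=\int_{\Om\cap S}\nabla u\cdot\nabla^\perp(v-\tilde v)\dx\le C\|\nabla u\|_{L^p(\Om\cap S)} .
$$
We conclude by \eqref{dual}, applied to $\Psi=1_U\nabla u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rate}]
\emph{Step 1.} For each component of $K_h$, add to $K_h$ a closed disc of radius $d_h$ centred at one of its points. Then, as long as two components of the current set are at distance less than $10d_h$, join them by a segment of length less than $10d_h$. Each segment lowers the number of components, so fewer than $N_h$ segments are used. Let $T_h$ be the union of the added discs and segments, and put
$$
U_h:=\Om_h\setminus T_h,\qquad S_h:=\{\dist(\cdot,K_h\cup T_h)\le3d_h\}.
$$
Every point of $S_h$ is within distance $(10N_h+4)d_h$ of $\Om_h^c$. This number tends to $0$ by \eqref{Nd}, since $\gamma_p(r)\ge r$. By ($H$), a compact subset of $\Om$ stays at a fixed positive distance from $\Om_h^c$ for large $h$, so it eventually lies in $U_h\setminus S_h$. Thus $(U_h)$ satisfies ($H$), $|U_h|\to|\Om|$, and $|\Om\cap S_h|+|\Om\setminus U_h|\to0$.

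Lemma~\ref{hardy}, with $K=K_h\cup T_h$, and Lemma~\ref{easy} now give $Y_{U_h}\to Y_\Om$. Since $p\le2$, Theorem~\ref{main} gives $X_{U_h}\to X_\Om$.

\emph{Step 2.} The set $T_h$ is covered by at most $2N_h$ discs of radius $10d_h$. Taking the maximum of the corresponding functions of Section~\ref{cap}, we get Lipschitz functions $0\le\varphi_h\le1$, equal to $1$ near $T_h$, with
$$
\|\varphi_h\|^p_{W^{1,p}(\R^2)}\le CN_h\gamma_p(d_h)\to0 .
$$
Let $u\in W^{1,p}(\Om)$ be bounded. By Step 1 and truncation there are uniformly bounded $u_h\in W^{1,p}(U_h)$ with $(u_h,\nabla u_h)\to(u,\nabla u)$ strongly. The functions $(1-\varphi_h)u_h$ belong to $W^{1,p}(\Om_h)$ and converge to $u$ in the same sense. This proves ($M_1$), and ($M_2$) holds by Lemma~\ref{easy}. The convergence of $Y_{\Om_h}$ follows from Theorem~\ref{main}.
\end{proof}

Condition \eqref{Nd} cannot be weakened. The example is the classical sieve of \cite{Da,Mu}, for which we include a direct argument.

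\begin{theorem}\label{sharp}
Let $1<p\le2$. Let $N_h\ge1$ be integers and let $d_h\in(0,1)$ tend to $0$. If \eqref{Nd} fails, there are open sets $\Om\subset\Om_h\subset(-1,1)^2$ such that $|\Om_h|=|\Om|$, $\Om_h^c$ has $N_h$ components, and $d_H(\Om_h^c,\Om^c)\le d_h$, but neither $X_{\Om_h}\to X_\Om$ nor $Y_{\Om_h}\to Y_\Om$.
\end{theorem}

\begin{proof}
Write $N:=N_h$, $r:=\min\{d_h,1/(2N)\}$, and $m_i:=-1+(2i-1)/N$ for $1\le i\le N$. The sets
$$
\Om:=(-1,1)^2\setminus\{x_2=0\},\qquad\Om_h:=\Om\cup\bigcup_{i=1}^N(m_i-r,m_i+r)\times\{0\}
$$
have the required geometric properties. Since $N\gamma_p(1/(2N))\ge1/2$, along a subsequence we have $N\gamma_p(r)\ge c>0$.

Let $\ell(t):=\min\{r+|t|,1/N\}$. For $|s|<1$ the curve $t\mapsto(m_i+s\ell(t),t)$, $|t|<1$, lies in $\Om_h$. Given $u\in W^{1,p}(\Om_h)$, we integrate $\nabla u$ along these curves and average over $i$ and $s$. At height $t$ the curves are uniformly distributed on a set of length $2N\ell(t)$. H\"older's inequality gives
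$$
\Big|\frac12\int_{-1}^1\big(u(x_1,1)-u(x_1,-1)\big)\,dx_1\Big|\le\sqrt2\,\|\nabla u\|_p\Big(\int_{-1}^1(2N\ell(t))^{1-q}dt\Big)^{1/q}.
$$
The last integral is at most
$$
C+CN^{1-q}\int_0^1(r+t)^{1-q}dt\le C+C\big(N\gamma_p(r)\big)^{1-q},
$$
which is bounded along the subsequence. If $(u_h)$ satisfied ($M_1$) for the function $1_{\Om\cap\{x_2>0\}}$, the left-hand side would tend to $1$ by the continuity of traces, and the right-hand side to $0$. So ($M_1$) fails, and by Theorem~\ref{main} the spaces $Y_{\Om_h}$ do not converge to $Y_\Om$ either.
\end{proof}

\begin{remark}
For $p>2$ condition (c) cannot be dropped from Theorem~\ref{main}. Take the sets above with $N_h=1$ and $d_h\to0$. Lemma~\ref{hardy} gives $Y_{\Om_h}\to Y_\Om$, so (a) and (b) hold. But $\int_0^1(r+t)^{1-q}dt$ is bounded when $q<2$, so ($M_1$) fails, as already observed in \cite[Remark 4.6]{DEP}.
\end{remark}

\section{The case of arbitrary sequences}\label{arb}

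We finally remove ($H$), so that $\Om_h$ may have cracks and holes anywhere in $\Om$. Condition ($M_2$) is then no longer automatic. It can be checked on the same test problems, if one uses two discs in each component and looks at the minimizers instead of the minima. For each $j$ we fix a second closed disc $B_j'\subset\Om^j$, disjoint from $B_j$.

\begin{theorem}\label{general}
Let $1<p<\infty$, and let $(\Om_h)$ be any uniformly bounded sequence of open sets. Then $X_{\Om_h}\to X_\Om$ if and only if $|\Om_h\triangle\Om|\to0$, condition {\rm(c)} holds, and
\begin{equation}\label{sol}
\|\nabla\theta_\xi^{\Om_h,B}-\nabla\theta_\xi^{\Om,B}\|_p\to0
\end{equation}
for every $\xi\in S^1$ and every disc $B$ among the $B_j$ and $B_j'$.
\end{theorem}

\begin{proof}
The conditions are necessary by Lemmas~\ref{easy}, \ref{M1}, and \ref{lsc}, applied to either family of discs. For the converse, note that \eqref{sol} implies (b). By Lemma~\ref{M1} it remains to prove ($M_2$).

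Let $(u_k,\nabla u_k)\in X_{\Om_{h_k}}$ converge weakly to $(\phi,\psi)$. Both limits vanish outside $\Om$, since $|\Om_h\setminus\Om|\to0$. We must show that $\psi$ is the distributional gradient of $\phi$ near each point $x_0\in\Om^j$. Let $B$ be one of $B_j$, $B_j'$ which does not contain $x_0$, and put $\Phi_\xi:=a_p(\nabla\theta_\xi^{\Om,B})$. By Lemma~\ref{nocrit} and ($R_1$), this field is smooth, divergence free, and nowhere zero in $\Om^j\setminus B$.

For $\varphi\in C_c^\infty(\Om^j\setminus B)$ we use $z=\varphi u_k$ in \eqref{euler} on $\Om_{h_k}$. By \eqref{sol}, the fields $a_p(\nabla\theta_\xi^{\Om_h,B})$ converge to $\Phi_\xi$ strongly in $L^q$. In the limit we obtain
\begin{equation}\label{ibp}
\int_\Om\big(\psi\cdot Z+\phi\Div Z\big)\dx=0\qquad\text{for }Z=\varphi\,\Phi_\xi .
\end{equation}
The map $\xi\mapsto\Phi_\xi(x_0)$ is continuous, odd, and nowhere zero on $S^1$, so its values do not lie on one line through the origin. Hence two of the fields, say $\Phi_\xi$ and $\Phi_\eta$, are linearly independent in a neighbourhood of $x_0$. Every smooth field $Z$ with compact support in that neighbourhood has the form $\varphi_1\Phi_\xi+\varphi_2\Phi_\eta$, with $\varphi_1$ and $\varphi_2$ test functions. So \eqref{ibp} holds for all these $Z$, which is what we had to show.
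\end{proof}

\end{document}
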